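# Globally convergent vortex solutions in Bose–Einstein condensates via a Stieltjes representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radial Gross–Pitaevskii equation for a vortex in a uniform condensate. For every topological charge we prove that the Adomian series diverges beyond a finite radius, and we replace it by a series that converges at all radii. Our main result concerns the singly quantized vortex: its profile $R$ is holomorphic, with positive real part, in the whole right half-plane, so that $R(x)/x$ is a Stieltjes function of $x^2$. This gives a series and a continued fraction with explicit geometric error bounds at every radius, and rational upper and lower bounds of arbitrary accuracy. It also proves that roots of Hankel determinants bracket the core constant $R'(0)$ and converge to it, a property previously observed numerically.

## 1. Introduction

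A rotating Bose–Einstein condensate carries angular momentum in quantized vortices [1]. The density profile of a straight vortex obeys a nonlinear ordinary differential equation, derived from the Gross–Pitaevskii equation (GPE). Existence and uniqueness of the profile are classical [2,3], but no closed form is known.

Harko, Mak and Leung [4] constructed a series solution by the Adomian Decomposition Method (ADM). For unit charge they compared a truncation with a numerical solution on $0\le x\le3$, fitting the free constant to a prescribed value at $x=3$. They did not examine convergence.

Padé approximants give accurate profiles [5,6], and the core constant has been computed by algebraic schemes [7,8], in each case without a convergence proof. In particular, Amore and Fernández [8] observed that roots of Hankel determinants bracket this constant for unit charge, and noted that they could not justify the method rigorously. Rigorous information is available from explicit barriers of fixed accuracy [9] and from computer-assisted enclosures [10].

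Our goal is to obtain expansions that provably converge on the whole half-line. The main result, Theorem 2, is the exact representation

$$R(x)=\frac{2\sqrt2\,x}{x^2+x_0^2}+\frac{2x}{\pi}\int_{x_0}^\infty\frac{\varrho(s)\,ds}{x^2+s^2},\qquad \varrho>0,\quad x_0\ge\frac{\pi}{\sqrt2},\tag{1}$$

of the singly quantized vortex. To our knowledge it is new.

To prove it we write the GPE as a Riccati equation coupled to a linear equation, in analogy with the Hamiltonian form of the second Painlevé equation [11]. We then continue the solution through half-strips of increasing width. Pole-free sectors are known for the Hastings–McLeod solution of the Painlevé equation [12,13]. The argument given here needs neither integrability nor computer assistance.

Section 2 collects the basic properties of the vortex equation. Section 3 treats the series for arbitrary charge and proves (1). Section 4 derives the error bounds and determines the core constant. Section 5 discusses the scope of the results.

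## 2. Bose–Einstein condensates and the vortex equation

We begin with the model and the facts about its real solutions that will be needed.

### 2.1 The radial Gross–Pitaevskii equation

In a uniform condensate the stationary GPE is $-(\hbar^2/2M)\Delta\Psi+U_0|\Psi|^2\Psi=\mu\Psi$. Setting $\Psi=\sqrt{\mu/U_0}\,R(x)e^{il\theta}$ and $r=\hbar x/\sqrt{2M\mu}$, with integer $l\ge1$, gives

$$R''+\frac{R'}{x}-\frac{l^2}{x^2}R=R^3-R.\tag{2}$$

We use the following results of [2] (see also [3]).

- For each $\gamma>0$ there is a unique solution $f(x;\gamma)=\gamma x^l(1+O(x^2))$, and it is analytic at $0$.
- Exactly one value $\gamma=c_l$ gives a solution increasing from $0$ to $1$ on $[0,\infty)$. This is the vortex profile $R$, and $1-R=O(x^{-2})$.
- For $0<\gamma<c_l$ the solution changes sign infinitely often.

We write $c=c_1$.

### 2.2 Elementary bounds

By (2), $(x^{2l+1}(R/x^l)')'<0$, so

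$$0\le R'<lR/x.\tag{3}$$

For $l=1$, the function $2R'^2-(1-R^2)^2$ has derivative $4R'(R/x-R')/x\geq0$, which is positive near the origin. It tends to $0$ at infinity, so it is negative at $0$. Hence $c<1/\sqrt2$.

**Lemma 1.** *(i) No positive nondecreasing function satisfies $(xg')'\ge\delta xg^3$, with $\delta>0$, on a half-line $[x_1,\infty)$, $x_1>0$.*

*(ii) For $\gamma>c_l$, the solution $f(\cdot\,;\gamma)$ is increasing and blows up at a finite point.*

*Proof.* (i) Multiplying by $2xg'$ and integrating gives $(xg')^2\ge\frac12\delta x_1^2\,(g^4-g(x_1)^4)$. This is impossible on a half-line, because $\int^\infty dx/x$ diverges while $\int^\infty dg/\sqrt{g^4-g(x_1)^4}$ converges.

(ii) The ratio $q=f/R$ satisfies $(xR^2q')'=xR^4q(q^2-1)$ and $q(0)>1$. So $q$ and $f$ increase. If $f$ were global, it would eventually exceed a constant greater than $1$, and (i) would apply. ∎

## 3. Global solutions for vortex lines via analytic continuation

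We first treat arbitrary charge, and then prove (1) for $l=1$.

### 3.1 The Adomian series and a convergent replacement

The series $\sum_kR_k$ of [4] is defined by

$$R_0=\gamma x^l,\qquad R_{k+1}=x^l\int_0^x s^{-1-2l}\int_0^s t^{1+l}(A_k-R_k)\,dt\,ds,$$

where $A_k$ is the coefficient of $\varepsilon^k$ in $(\sum_j\varepsilon^jR_j)^3$.

**Theorem 1.** *Let $l\ge1$.*

*(a) For every $\gamma>0$, including $\gamma=c_l$, the Adomian series diverges at all sufficiently large $x$.*

*(b) The profile $R$ is holomorphic, with $|R|<5$, in $|\operatorname{Im}x|<\pi/4$. If $\beta_k$ are the Taylor coefficients of $R(\operatorname{artanh}\zeta)$ at $\zeta=0$, then*

$$\Big|R(x)-\sum_{k<n}\beta_k\tanh^kx\Big|\le5\cosh x\,\tanh^nx\qquad(x\ge0).$$

*Proof.* (a) The $R_k$ are the Taylor coefficients in $\varepsilon$ of the solution $f_\varepsilon\sim\gamma x^l$ of (2) with right side $\varepsilon(R^3-R)$. For $\varepsilon>0$ we have $f_\varepsilon(x)=f(\sqrt\varepsilon\,x;\gamma\varepsilon^{-l/2})$.

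Choose $\varepsilon_0\in(0,1)$ with $\gamma\varepsilon_0^{-l/2}>c_l$. By Lemma 1, $f_\varepsilon$ is increasing for $0<\varepsilon\le\varepsilon_0$, and $f_{\varepsilon_0}$ blows up at some point $X$.

Fix $x\ge X$. The set of $\varepsilon$ for which $f_\varepsilon$ exists on $[0,x]$ is open and contains $0$, and $f_\varepsilon(x)$ is analytic on it. Let $\varepsilon_1\le\varepsilon_0$ be the first positive number outside this set. Then $f_\varepsilon(x)=\max_{[0,x]}f_\varepsilon\to\infty$ as $\varepsilon\uparrow\varepsilon_1$, since otherwise $f_{\varepsilon_1}$ would stay bounded. So the radius of convergence of $\sum\varepsilon^kR_k(x)$ is at most $\varepsilon_1<1$.

(b) We use Lewy's device of continuing an elliptic solution by a wave equation [14], followed by a standard conformal re-expansion [15].

The field $\psi=R(r)(\cos l\theta,\sin l\theta)$ solves $\Delta\psi+\psi(1-\psi\cdot\psi)=0$ in the $(x_1,x_2)$ plane. We have $|\psi|<1$, and by (3), $|\partial_1\psi|\le lR/r\le1$. For $l=1$ the last bound follows from $R/r\le c$. For $l\ge2$, at the maximum of $R/r$ we have $R'=R/r$ and $R''\le0$, so (2) gives $(l^2-1)R^2/r^2\le R^2(1-R^2)\le1/4$.

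With $x_1$ as a parameter, solve for $\chi\in\mathbb C^2$

$$\partial_y^2\chi-\partial_2^2\chi=\chi(1-\chi\cdot\chi),\qquad \chi|_{y=0}=\psi,\quad\partial_y\chi|_{y=0}=i\partial_1\psi,$$

where the dot product is bilinear. By d'Alembert's formula, $S(y)=\sup_{x_1,x_2}|\chi|$ satisfies, for $y\ge0$,

$$S(y)\le1+y+\int_0^y(y-s)(S+S^3)\,ds.$$

The function $\tan(\pi/4+y/\sqrt2)$ satisfies the corresponding equality with $1+\sqrt2y$ in place of $1+y$, so it majorizes $S$. Negative $y$ is symmetric. Thus $\chi$ exists, with $|\chi|<5$, for $|y|\le\pi/4$.

The function $(\partial_1+i\partial_y)\chi$ solves the linearized wave equation with zero Cauchy data, and therefore vanishes. So $\chi$ is holomorphic in $x_1+iy$, and its first component at $x_2=0$ continues $R$.

Finally, $\tanh$ maps the strip conformally onto the unit disc, so $\sum|\beta_k|^2\le25$. The Cauchy–Schwarz inequality gives the error bound. ∎

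### 3.2 The singly quantized vortex as a Riccati system

From now on $l=1$.

**Theorem 2.** *The profile $R$ is holomorphic, with $\operatorname{Re}R>0$, in $\operatorname{Re}x>0$, and (1) holds there. Here $x_0\in[\pi/\sqrt2,\infty)$ is the radius of convergence of the Taylor series of $R$. The density $\varrho(s)=\operatorname{Re}R(is+0)$ is positive and real analytic for $s>x_0$.*

The proof occupies the rest of this section. Put $F(z)=R(\sqrt2z)$ and $z=t+iy$, so that

$$F''+\frac{F'}z-\frac F{z^2}=2F(F^2-1).\tag{4}$$

Define

$$E=F+\frac1{6z},\qquad N=z(F'+F^2-1)+\frac F3+\frac4{9z}.$$

Differentiation shows that (4) is equivalent to

$$E'=W-E^2,\qquad N'=2EN-\sigma,\tag{5}$$

where

$$W=1-\frac7{12z^2}+\frac Nz,\qquad\sigma=\frac23+\frac{16}{27z^2}.$$

Where $N\ne0$, the function $T=\sigma/N-E$ satisfies

$$T'=T^2-W+\frac{\sigma'}N,\qquad N'=(E-T)N.\tag{6}$$

*The imaginary axis.* At $z=iy$ write $E=u+iv$ and $N=N_1+iN_2$. Then $u=\operatorname{Re}F$, and $\sigma>0$ for $y\ge1$. System (5) gives

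$$u_y=2uv+\frac{N_1}y,\qquad (N_1)_y=-2(uN_2+vN_1),\qquad(N_2)_y=2(uN_1-vN_2)-\sigma.\tag{7}$$

On an interval where $F$ is regular, let $\varphi\ne0$ solve $\varphi_y=iE\varphi$. Set

$$J=u|\varphi|^2=\operatorname{Im}(\varphi_y\bar\varphi),\qquad K=\sigma N_1-u|N|^2.$$

Note that $K=|N|^2\operatorname{Re}T$ where $N\neq0$. From (5) and (7),

$$\varphi_{yy}=-W\varphi,\qquad J_y=\frac{N_1|\varphi|^2}{y}.\tag{8}$$

Also $(|N|^2)_y=-4v|N|^2-2\sigma N_2$ and $\sigma_y=32/(27y^3)$, whence

$$K_y=-2vK+\frac{N_1}y\Big(\frac{32}{27y^2}-|N|^2\Big).\tag{9}$$

*The far field.* We have $(F(t),F'(t))\to(1,0)$ as $t\to+\infty$, and the constant $1$ solves the limiting equation $F''=2F(F^2-1)$. Apply continuous dependence on discs of fixed radius centred at $t$. For each $Y$ it shows that $F$ continues to the region $|y|\le Y$, $t$ large, with $F\to1$ and $F'\to0$ uniformly.

Hence $E\to1$ and $N=o(t)$. On any horizontal half-line along which this continuation is regular, (5) then gives

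$$N(z)=\int_0^\infty\sigma(z+\tau)\exp\Big(-2\int_0^\tau E(z+s)\,ds\Big)d\tau.\tag{10}$$

In particular $N\to1/3$ and $T\to1$ as $t\to+\infty$.

### 3.3 The first singularity

The function $g(y)=-iF(iy)=\sum g_ky^{2k+1}$ solves $g''+g'/y-g/y^2=2g+2g^3$. Thus $g_0=\sqrt2c<1$, and $4k(k+1)g_k$ is the coefficient of $y^{2k-1}$ in $2g+2g^3$.

The coefficients of $\tan y$ obey the same recursion with initial value $1$ and the smaller factor $2k(2k+1)$. So the $g_k$ are positive and are dominated by those of $\tan y$, and the radius of convergence satisfies $y_0\ge\pi/2$.

By Lemma 1(i), $y_0$ is finite. By Pringsheim's theorem it is a singular point, so $g\to+\infty$ as $y\uparrow y_0$. Put $w=z-iy_0$ and $\rho=|w|$.

**Lemma 2.** *For some $\rho_0>0$, $F$ continues to the sector $0<\rho<\rho_0$, $|\arg w|<2\pi/3$, where $F=1/w+O(1)$. On the ray $w=i\rho$ we have $u>0$ and $K>0$. Where $\operatorname{Re}w>0$ we have $\operatorname{Re}F>0$.*

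*Proof.* On the ray $w=-i\rho$ we have $u=N_1=0$ and $v\to+\infty$. By (7), $N$ stays bounded as $\rho\to0$, and so does $W$. The function $B=1/E$ tends to zero, and

$$B'=1-WB^2,\qquad N'=2N/B-\sigma.\tag{11}$$

It follows that $B=w+O(\rho^3)$, and therefore

$$(N/w^2)'=-\sigma/w^2+O(|N|/\rho).\tag{12}$$

Integration gives $N=O(\rho)$ on this ray.

Now continue along the circles $|w|=\rho$. As long as $|N|\le1$ and $\rho/2\le|B|\le2\rho$, (11) gives $B=w+O(\rho^3)$. Gronwall's inequality also gives $N=O(\rho)$, since $2/B=O(1/\rho)$ and the arcs have length $O(\rho)$. For small $\rho$ the two restrictions therefore persist. So throughout the sector $E=1/w+O(\rho)$, $N=O(\rho)$, and (12) holds.

With $\kappa=32/(27y_0^3)$, equation (12) becomes

$$(N/w^2)'=-\frac{\sigma(iy_0)}{w^2}+\frac{i\kappa}w+O(1).$$

Integrate along the right semicircle from $-i\rho$, where $N/w^2$ is imaginary, to $i\rho$. Taking real parts gives

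$$N_1=\pi\kappa\rho^2+O(\rho^3)\qquad\text{at }w=i\rho.$$

There $u=O(\rho)$, so $K=\pi\kappa\sigma\rho^2+O(\rho^3)>0$. Moreover $v=-1/\rho+O(\rho)$, so $|\varphi|^2=O(\rho^2)$ and $J\to0$ as $\rho\to0$. By (8), $J>0$, that is, $u>0$.

For $|\arg w|\le\pi/3$, positivity of $\operatorname{Re}F$ follows from $F=1/w+O(1)$. For $\pi/3\le|\arg w|\le\pi/2$, the derivative $F'=-1/w^2+O(1)$ has positive real part. Integrating horizontally from the axis, where $\operatorname{Re}F\ge0$, completes the proof. ∎

### 3.4 The solution on horizontal lines

Let $D_Y=\{t>0,\ |y|<Y\}$ and $L_Y=\{t+iY:t>0\}$.

**Lemma 3.** *If $F$ is holomorphic with $\operatorname{Re}F>0$ in $D_Y$, then $F$ continues across $L_Y$, and $\operatorname{Re}F>0$ on $L_Y$.*

*Proof.* Let $z_1=t+iY\in L_Y$. Take points $\zeta_j\in D_Y$ tending to $z_1$, and put $\lambda_j=|F(\zeta_j)|+|F'(\zeta_j)|^{1/2}$. If $\lambda_j$ has a bounded subsequence, Cauchy's existence theorem continues $F$ across $z_1$.

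Otherwise consider $F_j(\omega)=\lambda_j^{-1}F(\zeta_j+\omega/\lambda_j)$. A subsequence converges near $0$ to a nonzero solution of $G''=2G^3$. On each compact subset of $\operatorname{Im}\omega<0$, the $F_j$ are eventually holomorphic with positive real part. By normality, $G$ is holomorphic with $\operatorname{Re}G\ge0$ in this half-plane.

Now $G'^2=G^4+C$. If $C\ne0$, then $G$ is a nonconstant elliptic function and has poles in every half-plane. If $C=0$, then $G=\pm1/(\omega-\omega_0)$, whose real part takes both signs in the lower half-plane. Both cases are impossible, so $F$ continues across $L_Y$.

Suppose that $\operatorname{Re}F(z_1)=0$. This is a minimum along $L_Y$, so $F(z_1)=ia$ and $F'(z_1)=ib$ with $a,b$ real, and $\operatorname{Re}F''(z_1)\ge0$. Hopf's lemma gives $b>0$. The right side of (4) is imaginary at $z_1$, so

$$0\le\operatorname{Re}F''(z_1)=-\frac{bY}{|z_1|^2}+\frac{2atY}{|z_1|^4}.$$

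Thus $a>0$ and, with $\tau=t/Y$,

$$\frac{Yb}a\le\frac{2\tau}{1+\tau^2}.\tag{13}$$

On the upper half of $D_Y$, the harmonic function $h=\arg\sinh(\pi z/2Y)$ equals $0$ on the bottom edge and $\pi/2$ on the other two edges. The maximum principle for bounded harmonic functions gives $\arg F\le h$, with equality at $z_1$. Hence $\partial_y\arg F\ge\partial_yh$ at $z_1$, and so

$$\frac{Yb}a\ge\frac\pi2\tanh\frac{\pi\tau}2\ge\frac{\pi^2\tau/4}{1+\pi^2\tau^2/8}>\frac{2\tau}{1+\tau^2}.$$

Here we used $\tanh s\ge s/\sqrt{1+s^2}\ge s/(1+s^2/2)$ and $\pi^2>8$. This contradicts (13). ∎

**Lemma 4.** *Let $Y^2\ge12/5$, as is the case when $Y\ge\pi/2$. Suppose that $F$, continued from the far field, is regular with $\operatorname{Re}F\ge0$ on the closed half-line $\overline{L_Y}$. Then $|N|<1$ and $\operatorname{Re}W>1/2$ on $\overline{L_Y}$.*

*Proof.* Put $s=1/|z|$, so that $\operatorname{Re}z^{-2}=s^2-2Y^2s^4$. With $\beta=8/9$,

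$$|\sigma|^2=\frac49\big[1+2\beta s^2-\beta(4Y^2-\beta)s^4\big]\le\frac49\cdot\frac{4Y^2}{4Y^2-\beta}\le\frac{24}{49}.$$

Wherever $|N|\le1$, the inequality $s^4\ge s^2/2-1/16$ gives

$$\operatorname{Re}W-\frac12\ \ge\ \frac12-s-\frac7{12}s^2+\frac{14}5s^4\ \ge\ \frac{13}{40}-s+\frac{49}{60}s^2>0,$$

since the last quadratic has discriminant $-37/600$. It remains to prove $|N|<1$.

If this fails, then since $N\to1/3$ there is a last point $z_*$ on the half-line with $|N(z_*)|=1$. We have $\operatorname{Re}E(z_*)\ge0$, and to the right of $z_*$ equation (5) gives $(\operatorname{Re}E)'\ge\frac12-(\operatorname{Re}E)^2$. By comparison,

$$\operatorname{Re}E(z_*+\tau)\ge\frac1{\sqrt2}\tanh\frac\tau{\sqrt2}.$$

Then (10) yields

$$|N(z_*)|\le\sqrt{\frac{24}{49}}\int_0^\infty\operatorname{sech}^2\frac\tau{\sqrt2}\,d\tau=\sqrt{\frac{48}{49}}<1,$$

a contradiction. ∎

### 3.5 The integral representation

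Call $Y>0$ *admissible* if both of the following hold:

- $F$ is holomorphic with $\operatorname{Re}F>0$ in $D_Y$;
- $F$ continues across every point $iy$ with $y_0<y<Y$, and $u>0$, $K>0$ there.

For $|y|<y_0$ we have $\operatorname{Re}F(iy)=0$ and $F'(iy)=g'(y)>0$. So $\operatorname{Re}F>0$ immediately to the right of these points. Together with positivity on the real axis and the far-field behaviour, this shows that small $Y$ are admissible.

Suppose that the supremum $Y$ of the admissible numbers is finite. It is then itself admissible. By Lemma 3, $F$ continues across $L_Y$ with positive real part, and the far field is controlled uniformly.

It suffices to extend the required properties to a right half-disc about the corner $iY$. Compactness and the symmetry $F(\bar z)=\overline{F(z)}$ then give a larger admissible number, which is a contradiction. For $Y<y_0$ the extension was just noted, and for $Y=y_0$ it is Lemma 2. Assume therefore that $Y>y_0$.

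*Regularity and $u>0$ at $iY$.* For $y_0<y<Y$, Lemma 4 gives $|N(iy)|<1$, so $W$ is bounded. By the linear equation in (8), $\varphi$ and $\varphi_y$ have finite limits at $Y$.

Since $\sigma N_1=K+u|N|^2>0$, the function $J$ is positive and increasing. Hence $J(Y)>0$ and $\varphi(Y)\ne0$. So $E=-i\varphi_y/\varphi$ has a finite limit with positive real part. As $E$ and $N$ are bounded, Cauchy's theorem continues $F$ across $iY$, and $u(Y)>0$.

*Positivity of $K$ at $iY$.* Suppose that $K(Y)=0$. Then

$$|N(iY)|^2\ge\frac{32}{27Y^2}.\tag{14}$$

Indeed, otherwise (9) would make the positive function $K\exp(2\int v\,dy)$ increasing just below $Y$. In particular $T$ is defined at $iY$, and $\operatorname{Re}T(iY)=0$.

Lemma 4 now applies on $\overline{L_Y}$. Consider any point of this half-line where $\operatorname{Re}T=0$ and $|N|\ge|N(iY)|$. Using (6), (14) and $|\sigma'|\le32/(27Y^3)$, we obtain there

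$$(\operatorname{Re}T)'\le-\operatorname{Re}W+\frac{|\sigma'|}{|N|}<-\frac12+\frac1{Y^2}\sqrt{\frac{32}{27}}\le-\frac12+\frac5{12}\sqrt{\frac{32}{27}}<0.\tag{15}$$

Thus $\operatorname{Re}T<0$ just to the right of $iY$. While $\operatorname{Re}T\le0$, equation (6) gives

$$(\log|N|)'=\operatorname{Re}E-\operatorname{Re}T\ge0.$$

So $|N|\ge|N(iY)|$ persists, $T$ stays finite, and (15) prevents $\operatorname{Re}T$ from returning to zero. This contradicts $T\to1$. Hence $K(Y)>0$, and both strict inequalities hold near $iY$.

Every $Y$ is therefore admissible, and $\operatorname{Re}F>0$ in the right half-plane. Since $F$ is real on the positive axis, the Herglotz representation [16] reads

$$F(z)=Az+\int_{\mathbb R}\frac{z\,d\lambda(y)}{z^2+y^2},$$

with $A\ge0$ and an even positive measure $\lambda$. Here $A=0$, because $F(t)\to1$. By Stieltjes inversion, $\lambda$ vanishes on $(-y_0,y_0)$ and has density $u/\pi>0$ on $|y|>y_0$. By Lemma 2 it has unit atoms at $\pm y_0$. Setting $x=\sqrt2z$ and $x_0=\sqrt2y_0$ gives (1) and proves Theorem 2. ∎

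## 4. Applications: the profile and the core constant

We now turn Theorem 2 into explicit approximations. Write $f(x;\gamma)=\sum_k(-1)^km_kx^{2k+1}$. Equation (2) gives

$$m_0=\gamma,\qquad4k(k+1)m_k=m_{k-1}+\sum_{i+j+p=k-2}m_im_jm_p,$$

so that

$$m_1=\frac\gamma8,\qquad m_2=\frac{\gamma(1+8\gamma^2)}{192},\qquad m_3=\frac{\gamma(1+80\gamma^2)}{9216}.$$

For $\gamma=c$, the substitution $\tau=s^{-2}$ in (1) gives

$$\frac{R(x)}x=\int\frac{d\nu(\tau)}{1+\tau x^2},\qquad m_k=\int\tau^k\,d\nu(\tau).\tag{16}$$

The positive measure $\nu$ has mass $c$ and infinite support contained in $[0,x_0^{-2}]\subset[0,1/4]$.

### 4.1 A global series and two-sided rational bounds

Take $\gamma=c$ and define

$$\xi=\frac{\sqrt{x^2+4}-2}{\sqrt{x^2+4}+2},\qquad b_0=2c,\qquad b_k=4k\sum_{j=0}^k\frac{(-16)^j}{k+j}\binom{k+j}{2j}m_j\quad(k\ge1).$$

For example, $b_1=0$ and $b_2=\frac43c(16c^2-7)$.

**Theorem 3.** *For all $x>0$ and $n\ge1$,*

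$$\Big|R(x)-\frac x{\sqrt{x^2+4}}\sum_{k<n}b_k\xi^k\Big|\le2cx\,\xi^n.\tag{17}$$

*Moreover, $R$ has the continued fraction*

$$R(x)=\cfrac{cx}{1+\cfrac{a_1x^2}{1+\cfrac{a_2x^2}{1+\cdots}}},\qquad a_1=\frac18,\quad a_2=\frac{4c^2-1}{12},\ \dots,$$

*with all $a_k>0$. Its convergents $C_1=cx$, $C_2=cx/(1+x^2/8),\dots$ satisfy*

$$C_2<C_4<\dots<R<\dots<C_3<C_1,\qquad|R-C_n|\le4cx\,\xi^n.\tag{18}$$

*Proof.* For $\tau\in[0,1/4]$ put $\cos\vartheta=1-8\tau$. Since $x^2=16\xi/(1-\xi)^2$, the Poisson kernel gives

$$\frac1{1+\tau x^2}=\frac2{\sqrt{x^2+4}}\Big(1+2\sum_{k\ge1}\xi^k\cos k\vartheta\Big).$$

The explicit formula for the Chebyshev polynomials shows that $b_k=4\int\cos k\vartheta\,d\nu$ for $k\ge1$. Hence $|b_k|\le4c$. Integrating against $\nu$ and summing the geometric tail proves (17).

For the rest we use the classical theory of Stieltjes functions [17, Ch. 5]. A function of the form (16) has a continued fraction with positive coefficients, whose convergents interlace as in (18). Also, $C_n/x$ has the form (16) with $\nu$ replaced by a Gauss quadrature measure for even $n$, and by a Gauss–Radau measure with a node at $0$ for odd $n$.

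This quadrature measure is positive, is supported in $[0,1/4]$, and has the moments $m_0,\dots,m_{n-1}$. So (17) also holds with $C_n$ in place of $R$, with the same partial sum. The triangle inequality gives (18). ∎

On the interval $0\le x\le3$ considered in [4] we have $\xi<0.287$. The error in (17) is therefore less than $4.25\,(0.287)^n$ there.

The bounds can also be made uniform on $[0,\infty)$. Since $R$ increases to $1$,

$$\max_{s\le x}C_{2n}(s)\le R(x)\le\min\{C_{2n+1}(x),1\}.$$

Use (18) for $x\le n/\log n$, and $1-R=O(x^{-2})$ beyond that point. The gap between these bounds is then $O(n^{-2}\log^2n)$, uniformly in $x$.

### 4.2 The core constant

For $D\ge2$, let $\mathcal A_D$ be the set of $\gamma>0$ for which both matrices

$$\big(m_{i+j+1}(\gamma)\big)_{i,j=0}^{D-1},\qquad\big(m_{i+j+2}(\gamma)\big)_{i,j=0}^{D-1}$$

are positive definite. Up to sign, their determinants are the polynomials $H_D^0$ and $H_D^1$ of [8].

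**Theorem 4.** *The numbers $c_D^-=\inf\mathcal A_D$ and $c_D^+=\sup\mathcal A_D$ are positive roots of $H_D^0H_D^1$. They satisfy $c_D^-<c<c_D^+$, and both converge monotonically to $c$.*

*Proof.* The sets $\mathcal A_D$ are open and decrease with $D$. They contain $c$, because the measure in (16) has infinite support.

The condition $m_1m_3>m_2^2$ reads $128\gamma^4-48\gamma^2+1<0$. It confines every $\mathcal A_D$ to a fixed compact subset of $(0,\infty)$. At $c_D^\pm$ both matrices are therefore positive semidefinite, and at least one is singular.

Let $\gamma$ be the limit of either monotone sequence. At $\gamma$ the matrices of all orders are positive semidefinite. By Stieltjes' moment theorem [16], $m_{k+1}(\gamma)=\int\tau^kd\eta$ for a positive measure $\eta$ on $[0,\infty)$. Its support is compact, since the Taylor series has positive radius of convergence. Thus, near $0$,

$$\frac{f(x;\gamma)}x=\gamma-\int\frac{x^2\,d\eta(\tau)}{1+\tau x^2}.$$

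By analytic continuation this formula defines a solution of (2) for all $x>0$, with $f/x$ nonincreasing. Lemma 1 excludes $\gamma>c$. The infinitely many sign changes recalled in Section 2.1 exclude $\gamma<c$. Hence $\gamma=c$. ∎

The constant in Theorem 3 can thus be enclosed to any accuracy from the Taylor recursion alone, without fitted boundary data. Positive definiteness also specifies which of the many roots of the determinants should be taken.

## 5. Discussions and concluding remarks

In a uniform condensate the Adomian series describes the vortex only up to a finite radius. Theorem 1 gives a series valid at every radius for every charge. For unit charge, Theorems 2–4 give an exact positive representation, explicit error bounds, and convergent algebraic brackets for the core constant.

The representation also accounts for a published numerical observation. The atom of $\nu$ at $x_0^{-2}$ gives $m_k\sim(2\sqrt2/x_0)\,x_0^{-(2k+1)}$. The coefficients were fitted in [6] by $1.125\times2.5121^{-(2k+1)}$, and $2\sqrt2/2.5121\approx1.126$.

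The Stieltjes property holds only for unit charge. For $l\ge2$,

$$\frac{R}{c_lx^l}=1-\frac{x^2}{4(l+1)}+\frac{x^4}{32(l+1)(l+2)}-\cdots,$$

and these coefficients violate the moment inequality $m_0m_2\ge m_1^2$. This is consistent with the finding in [8] that the Hankel roots oscillate for higher charges.

We have not obtained a rate of convergence in Theorem 4, and we have not treated trapped condensates. The harmonic example of [4], with rescaled potential $x^2$, has no nonzero finite-energy solution on the whole plane, because the lowest oscillator level of charge $l$ is $2(l+1)>1$. A global theory for trapped vortices would therefore require a larger chemical potential.
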